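\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\newcommand{\D}{\mathbf{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\lmb}{\lambda}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title[A short blow-up construction for CSS]{A short construction of blow-up
with prescribed asymptotic profile for the radial self-dual
Chern--Simons--Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kwon, and Oh constructed finite energy blow-up solutions to the radial
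self-dual Chern--Simons--Schr\"odinger equation with asymptotic profile
$qr^{\nu}\chi(r)$, for all complex $q\neq0$ and $\Re\nu>0$, and determined
their scale and phase. We give a short proof of their theorem in the same
range and with the same constants.

We do not linearize around the soliton. We use instead that $ru$ and the
Bogomol'nyi derivative of $u$ evolve under one symmetric Schr\"odinger
operator. The soliton is located by a scalar Riccati equation, and the
bootstrap closes by a single damped $L^{2}$ estimate. No coercivity estimate,
generalized kernel, or modified energy functional is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Chern--Simons--Schr\"odinger equation, a planar model
due to Jackiw and Pi \cite{JP} in which a cubic Schr\"odinger field is coupled
to the gauge field that it generates. At the self-dual coupling the model has
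explicit static solitons. The radial soliton decays so slowly that the
surrounding radiation can force it to collapse. Kim, Kwon, and Oh \cite{KKO}
used this to produce a continuum of blow-up rates. Our purpose is to give a
simpler proof of their result, which is Theorem~\ref{thm:main} below.

\subsection{The radial self-dual equation}

For radial fields in the Coulomb gauge, the equation reads
\begin{equation}
i\rd_{t}u+\Delta u-\frac{A_{\theta}[u]^{2}}{r^{2}}u-A_{t}[u]u+|u|^{2}u=0,
\tag{CSS}\label{eq:CSS}
\end{equation}
where $\Delta=\rd_{r}^{2}+\frac1r\rd_{r}$ and
\[
A_{\theta}[u]=-\frac12\int_{0}^{r}|u|^{2}s\,ds,\qquad
A_{t}[u]=-\int_{r}^{\infty}A_{\theta}[u]|u|^{2}\frac{ds}{s}.
\]
The $L^{2}$-norm is conserved and scale invariant. Self-duality means that the
energy is a multiple of the squared $L^{2}$-norm of the \emph{Bogomol'nyi
derivative}
\[
u_{1}\coloneqq\rd_{r}u-\frac{A_{\theta}[u]}{r}u.
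\]
This derivative vanishes for the soliton $Q=\sqrt8(1+r^{2})^{-1}$. We record
the scale and phase of a soliton in one complex number
$\zeta=\lmb e^{i\gamma}$:
\[
Q_{\zeta}(r)\coloneqq\frac{e^{i\gamma}}{\lmb}Q\Big(\frac r\lmb\Big)
=\frac{\sqrt8\,\zeta}{\lmb^{2}+r^{2}},\qquad
A_{\theta}[Q_{\zeta}]=-\frac{2r^{2}}{\lmb^{2}+r^{2}}.
\]
Let $H_{0}^{1,1}$ be the space of radial $f\in H^{1}(\bbR^{2})$ with
$rf\in L^{2}$.

\subsection{Known results}

Local well-posedness in the Coulomb gauge holds in $H^{1}$ by Lim \cite{Lim},
and in $L^{2}$ under equivariance by Liu and Smith \cite{LS}. The latter work
also proves scattering below the charge of the soliton. Li and Liu \cite{LL}
classified the $H^{1}$-solutions at that charge.

Above the threshold, the dynamics depend on the equivariance index $m$. For
$m\geq1$, Kim and Kwon \cite{KK1,KK2} constructed solutions that blow up at
the pseudoconformal rate, and Kim \cite{Kim} showed that $H^{3}$-solutions
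admit no other finite-time rate. For $m=0$, Kim, Kwon, and Oh
\cite{KKOsmooth} found smooth solutions with
$\lmb(t)\sim|t||\log|t||^{-2}$. They also proved in \cite{KKOres} that every
radial finite energy solution blowing up at $t=0$ splits into one soliton,
with $\lmb(t)\lesssim|t||\log|t||^{-1/2}$, and an asymptotic profile
$z^{\ast}$ with $\rd_{r}z^{\ast},\frac1rz^{\ast}\in L^{2}$.

For other critical equations, a continuum of rates goes back to
Krieger--Schlag--Tataru \cite{KST}; see Perelman \cite{Per} for Schr\"odinger
maps. The idea of prescribing $z^{\ast}$ and deducing the rate is due to
Jendrej--Lawrie--Rodriguez \cite{JLR} for wave maps, and \cite{KKO} carries
their method over to \eqref{eq:CSS}.

\subsection{Main result}

Fix a smooth real cutoff $\chi$ with $\chi=1$ for $r\leq1$ and $\chi=0$ for
$r\geq2$. Complex powers are taken with the principal branch.

\begin{thm}[Blow-up with prescribed asymptotic profile; Kim--Kwon--Oh
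\cite{KKO}]\label{thm:main}
Let $q,\nu\in\bbC$ satisfy $q\neq0$ and $\Re\nu>0$, and set
\[
z^{\ast}(r)\coloneqq qr^{\nu}\chi(r),\qquad
\zeta_{q,\nu}(t)\coloneqq-\frac{\sqrt2}{4}\,
\frac{\Gamma(\frac\nu2)}{\Re\nu+1}\,q\,
\frac{(4it)^{\frac\nu2+1}}{|\log|t||}.
\]
For some $t_{0}>0$, \eqref{eq:CSS} has an $H_{0}^{1,1}$-solution $u$ on
$[-t_{0},0)$ such that
\[
u(t)-Q_{\zeta_{q,\nu}(t)}\to z^{\ast}\quad\text{in }L^{2}
\text{ as }t\to0^{-}.
\]
In particular, the scale $|\zeta_{q,\nu}(t)|$ is comparable to
$|t|^{\frac{\Re\nu}{2}+1}/|\log|t||$.
\end{thm}

\begin{rem}[Results used without proof]
We quote two results: the local theory for \eqref{eq:CSS}
(Proposition~\ref{prop:local}) and the classical asymptotics
\eqref{eq:Kummer} of Kummer's function. No lemma of \cite{KKO} is used.
\end{rem}

\begin{rem}[Comparison with the original proof]
The only earlier proof known to us is that of \cite{KKO}. It decomposes $u$ by
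orthogonality conditions and uses the generalized kernel and the coercivity of
the linearized operator. It then differentiates several corrected parameters
and a nonlinear energy functional, which requires multilinear estimates for
the nonlocal cubic and quintic terms. Here the decomposition and the
coercivity are replaced by Lemma~\ref{lem:profile}. The nonlocal interaction
is bounded in one line, \eqref{eq:nonlocal}. The virial and energy arguments
are replaced by the identity \eqref{eq:w-eq}.
\end{rem}

\begin{rem}[Ideas taken from earlier work]
From \cite{KKO} we keep the two building blocks of the radiation, namely a
self-similar linear solution and a Taylor expansion in time. Our moment $X$
and cutoff $\Theta$ are variants of their refined parameter and averaged
cutoff, and the sign in \eqref{eq:w-eq} is the one behind their differential
inequality for the energy. The self-dual form \eqref{eq:f-eq} and the
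equivariance index $-2$ of the radiation come from \cite{KK1}. The equation
for $u_{1}$ is the covariant conjugation identity of \cite{KKOsmooth}. The
equation for $ru$ expresses the commutation with the covariant Galilean vector
field; compare \cite{OP}. Recovering a solution from its derivative field by
an ODE in $r$, with parameters read off at one point, follows the treatment of
Schr\"odinger maps by Bejenaru--Tataru \cite{BT}; see also \cite{GKT}. In a
related spirit, Jeong--Kim \cite{JK} avoid energy estimates for the
Calogero--Moser equation by using conserved norms of nonlinear derivatives.
The final compactness argument goes back to Merle \cite{Merle}.
\end{rem}

\subsection{Strategy of the proof}

We reverse time and solve forward from a small time $\tau>0$, with bounds
uniform in $\tau$. There are four ingredients.

\smallskip
\textbf{1.} One operator for two unknowns.

There is a symmetric operator $H_{u}$, with a potential bilinear in
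$(u,u_{1})$, such that $\nabla_{t}=\rd_{t}+iH_{u}$ satisfies
\[
\nabla_{t}(ru)=-2iu_{1},\qquad\nabla_{t}u_{1}=0.
\]
The formula for $H_{u}$ is the same for the indices $0$ and $-2$. We can
therefore subtract the corresponding equations for the radiation $z$, and work
with $h=r(u-z)$ and $g=-2i(u_{1}-z_{1})$. The soliton is not subtracted, so
its parameters are never differentiated.

\smallskip
\textbf{2.} A radiation that vanishes near the soliton.

We switch $z$ off by a logarithmic cutoff across the \emph{neck}
$\lmb\ll r\ll t^{1/2}$. Its direct interaction with the soliton is then
negligible. The force that drives the blow-up appears as the explicit cutoff
error.

\smallskip
\textbf{3.} A Riccati equation.

In the variable $\log r$, the function $1+A_{\theta}[u]$ solves a Riccati
equation with a small source. This shows that $u$ is close to a soliton, using
only bounds on $\|u\|_{L^{2}}$ and $\|u_{1}\|_{L^{2}}$.

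\smallskip
\textbf{4.} A damped equation.

For a suitable scalar $\mu(t)$ with $\Re\mu\geq0$ and a cutoff $\Theta$, the
function $w=g-\mu\Theta h$ solves
\[
\nabla_{t}w=-\mu(\Theta-\Pi)w+\text{(error)},
\]
where $\Pi\leq\Theta$ is a projection of rank one. Hence $w$ stays small in
$L^{2}$, and this determines the scale and the phase together.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the local theory and the algebraic
identities. The radiation is built in Section~\ref{sec:rad}.
Section~\ref{sec:static} provides two fixed-time lemmas, and
Section~\ref{sec:blowup} proves Theorem~\ref{thm:main}.

\section{Basic preliminaries}\label{sec:prelim}

\subsection{Notation}

If $u$ solves \eqref{eq:CSS}, then so does $\overline{u(-t)}$. Moreover,
$\overline{\zeta_{\bar q,\bar\nu}(-t)}=\zeta_{q,\nu}(t)$. It thus suffices to
prove Theorem~\ref{thm:main} on an interval $(0,t_{0}]$, with $t\to0^{+}$.
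\textbf{From now on, $t$ is positive and small.}

An integral without a differential is taken over $(0,\infty)$ against
$r\,dr$. We write $\langle f,g\rangle=\int f\bar g$ and
$\|f\|^{2}=\int|f|^{2}$, and set
$|f|_{k}=\max_{0\le j\leq k}|(r\rd_{r})^{j}f|$. A prime denotes a time
derivative. Implicit constants may depend on $q$, $\nu$, and the cutoffs. The
symbol $o(1)$ stands for a quantity bounded by a function of $t$ that tends to
$0$ as $t\to0$. These bounds never depend on the initial time $\tau$. We use
$O_{L^{2}}$ and $o_{L^{2}}$ for bounds in the norm $\|\cdot\|$. Finally, we
fix a smooth $\beta:\bbR\to[0,1]$ with $\beta=1$ on $(-\infty,1]$ and
$\beta=0$ on $[2,\infty)$, and let $\beta_{R}(r)=\beta(r/R)$.

\subsection{Local theory}

The following is the radial case of \cite[Theorem~1.1]{Lim}, iterated in time,
together with charge conservation. See \cite[Section~1]{LS} for the reduction
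of the Coulomb gauge system to \eqref{eq:CSS}.

\begin{prop}[Local well-posedness]\label{prop:local}
Radial $H^{1}$ data generate a unique maximal solution $u\in C(J;H^{1})$ of
\eqref{eq:CSS}. It conserves $\|u\|$ and continues as long as
$\|u\|_{H^{1}}$ stays bounded. If the data lie in
$H^{\infty}=\bigcap_{k}H^{k}$, then $u\in C^{1}(J;H^{\infty})$. If two
solutions $u,v$ are bounded in $H^{1}$ by $C_{0}$ on a compact interval
$J_{0}$, then
\[
\|u(t)-v(t)\|\lesssim_{C_{0},|J_{0}|}\|u(s)-v(s)\|,\qquad s,t\in J_{0}.
\]
\end{prop}

\subsection{Equations for $rf$ and $f_{1}$}

We consider two kinds of smooth functions $f(t,r)$. Either $f$ has
\emph{index} $m=0$ and is a radial function in $C_{t}^{1}H^{\infty}$, or $f$
has index $m=-2$ and is compactly supported in $r>0$, locally uniformly in
$t$. Solutions $u$ and solitons have index $0$, and the radiation $z$ has
index $-2$. In both cases we set
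\begin{gather*}
a_{f}\coloneqq m+A_{\theta}[f],\qquad
\D_{f}\coloneqq\rd_{r}-\frac{a_{f}}{r},\qquad
\D_{f}^{\ast}=-\rd_{r}-\frac{1+a_{f}}{r},\qquad f_{1}\coloneqq\D_{f}f,\\
I_{f}\coloneqq\int_{0}^{r}\Re(\bar ff_{1})s^{2}\,ds,\qquad
K_{f}\coloneqq\int_{r}^{\infty}\Re(\bar ff_{1})\,ds,
\end{gather*}
and
\begin{equation}
H_{f}\coloneqq-\Delta+\frac1{r^{2}}-|f|^{2}+\frac{I_{f}}{r^{2}}+K_{f}.
\label{eq:def-H}
\end{equation}
The \emph{errors} of $f$ are
\begin{align}
\Psi&\coloneqq i\rd_{t}f+\Delta f-\frac{a_{f}^{2}}{r^{2}}f
+\Big(\int_{r}^{\infty}a_{f}|f|^{2}\frac{ds}{s}\Big)f+|f|^{2}f,
\label{eq:def-Psi}\\
\Psi_{1}&\coloneqq\D_{f}\Psi+\frac{if}{r}\int_{0}^{r}\Im(\bar f\Psi)s\,ds.
\label{eq:def-Psi1}
\end{align}
Both vanish for a solution of \eqref{eq:CSS}.

\begin{lem}[Algebraic identities]\label{lem:identities}
For either index, we have
\begin{align}
(1+a_{f})^{2}+\tfrac12r^{2}|f|^{2}&=1+I_{f},\label{eq:first-integral}\\
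i\rd_{t}f&=\D_{f}^{\ast}f_{1}+K_{f}f+\Psi,\label{eq:f-eq}\\
i\rd_{t}(rf)&=H_{f}(rf)+2f_{1}+r\Psi,\label{eq:rf-eq}\\
i\rd_{t}f_{1}&=H_{f}f_{1}+\Psi_{1}.\label{eq:f1-eq}
\end{align}
\end{lem}

\begin{proof}
We drop the subscript $f$. Since $\rd_{r}a=-\frac12r|f|^{2}$, the two sides of
\eqref{eq:first-integral} have the same $r$-derivative. They agree at $r=0$
because $(1+m)^{2}=1$. Next, direct computation gives
\begin{gather*}
\D^{\ast}\D=-\Delta+\frac{a^{2}}{r^{2}}-\frac{|f|^{2}}2,\qquad
\D\D^{\ast}=-\Delta+\frac{(1+a)^{2}}{r^{2}}+\frac{|f|^{2}}2,\\
K=-\frac{|f|^{2}}2-\int_{r}^{\infty}a|f|^{2}\frac{ds}s.
\end{gather*}
The first and third formulas give \eqref{eq:f-eq}. By
\eqref{eq:first-integral} and the second,
\[
H=-\Delta+\frac{(1+a)^{2}}{r^{2}}-\frac{|f|^{2}}{2}+K=\D\D^{\ast}-|f|^{2}+K.
\]
It follows that $H(rf)=r(\D^{\ast}\D f+Kf)-2f_{1}$, which gives
\eqref{eq:rf-eq}. Finally, \eqref{eq:def-Psi} implies
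$\rd_{t}a=r\Im(\bar ff_{1})-\int_{0}^{r}\Im(\bar f\Psi)s\,ds$. Therefore
\[
i\rd_{t}f_{1}=\D(i\rd_{t}f)-\frac{i\rd_{t}a}{r}f
=\D\D^{\ast}f_{1}+Kf_{1}-\Re(\bar ff_{1})f-i\Im(\bar ff_{1})f+\Psi_{1}.
\]
The third and fourth terms add up to $-|f|^{2}f_{1}$, and \eqref{eq:f1-eq}
follows.
\end{proof}

For an $H^{\infty}$-solution $u$, we write
\[
\nabla_{t}\coloneqq\rd_{t}+iH_{u}.
\]
Let $\theta$ be the polar angle. The operator $H_{u}$ is $-\Delta_{\bbR^{2}}$
acting on functions $v(r)e^{i\theta}$, plus a bounded real potential. Hence
\begin{equation}
\tfrac12\tfrac{d}{dt}\|v\|^{2}=\Re\langle\nabla_{t}v,v\rangle
\qquad\text{whenever }ve^{i\theta}\in C_{t}^{1}H^{2}(\bbR^{2}).
\label{eq:L2}
\end{equation}
Suppose next that $\xi\in C_{t}^{1}H^{\infty}$ is radial, that
$\nabla_{t}(r\xi)\in C_{t}L^{2}$, and that $r\xi\in L^{2}$ at one time. Apply
\eqref{eq:L2} to $\beta_{R}r\xi$ and let $R\to\infty$. The commutator is
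$O(\chf_{r\geq R}(|\xi|+|\rd_{r}\xi|))$, which tends to zero in $L^{2}$. Thus
$\|r\xi\|$ is finite and locally Lipschitz in time, with
\begin{equation}
\big|\tfrac{d}{dt}\|r\xi\|\big|\leq\|\nabla_{t}(r\xi)\|.\label{eq:L2-weighted}
\end{equation}

\section{Construction of the approximate radiation}\label{sec:rad}

\subsection{Scales and statement of the result}

Throughout the rest of the paper,
\begin{gather*}
\sigma\coloneqq\Re\nu,\qquad\ell\coloneqq|\log t|,\qquad
\kappa\coloneqq t^{\sigma/2},\qquad\eps\coloneqq\kappa\ell^{-1/2},\\
R_{0}\coloneqq t\kappa,\qquad R_{1}\coloneqq t^{1/2}\ell^{-1/4},\qquad
R_{2}\coloneqq t^{1/2}\ell^{-1/8}.
\end{gather*}
The neck is the interval $[R_{0},R_{1}]$, and we put
\[
\varphi\coloneqq\frac1r\chf_{[R_{0},R_{1}]},\qquad
L\coloneqq\|\varphi\|^{2}=\log\frac{R_{1}}{R_{0}}
=\frac{\sigma+1}{2}\ell-\frac14\log\ell.
\]
We also introduce
\[
c\coloneqq\tfrac12\Gamma(\tfrac\nu2+2)\,q\,(4it)^{\frac\nu2-1},\qquad
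X_{\ast}\coloneqq-\tfrac12\Gamma(\tfrac\nu2)\,q\,(4it)^{\frac\nu2+1},\qquad
\zeta_{\ast}\coloneqq\frac{X_{\ast}}{\sqrt8L}.
\]
Then $X_{\ast}''=16c$ and $\zeta_{\ast}/\zeta_{q,\nu}\to1$. The sizes are
\[
|X_{\ast}|\sim t\kappa,\qquad|X_{\ast}'|\sim\kappa,\qquad
|c|\sim\kappa/t,\qquad|\zeta_{\ast}|\sim R_{0}/\ell=t\eps\ell^{-1/2}.
\]

\begin{prop}[Approximate radiation]\label{prop:rad}
For small $t>0$, there is a smooth function $z(t,r)$ of index $-2$, supported
in $R_{0}\leq r\leq2$, with the following properties.
\begin{enumerate}
\item (Asymptotic profile) $z(t)\to z^{\ast}$ in $L^{2}$ as $t\to0$.
\item (Pointwise bounds) We have
\begin{equation}
|z|_{1}+r|z_{1}|\lesssim
\begin{cases}\kappa r^{2}/t&\text{if }r\leq t^{1/2},\\
r^{\sigma}&\text{if }r\geq t^{1/2}.\end{cases}\label{eq:z-bound}
\end{equation}
\item (Errors) The errors \eqref{eq:def-Psi}--\eqref{eq:def-Psi1} of $z$
satisfy
\begin{equation}
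\|r\Psi\|\lesssim\frac\kappa\ell,\qquad
\Big\|\frac\Psi r\Big\|\lesssim\frac\eps t,\qquad
2\Psi_{1}=\frac{X_{\ast}''}{L}\varphi
+O_{L^{2}}\Big(\frac{\kappa}{t\ell}\Big).\label{eq:Psi-bound}
\end{equation}
\end{enumerate}
\end{prop}

We will often use the following consequences of \eqref{eq:z-bound}:
\begin{equation}
\Big\|\frac zr\Big\|+\|z_{1}\|\lesssim1,\quad
\Big\|\frac{z_{1}}{r}\Big\|\lesssim t^{-1/2},\quad
\frac{|z|}{r^{2}}+\frac{|z_{1}|}{r}\lesssim\frac1t,\quad
|a_{z}+2|\lesssim r^{2}.\label{eq:z-norms}
\end{equation}
For the proof, we write $\Psi=\calS z-U[z]z$, where
\[
\calS\coloneqq i\rd_{t}+\Delta_{2},\quad
\Delta_{2}\coloneqq\Delta-\frac4{r^{2}},\quad
U[z]\coloneqq\frac{a_{z}^{2}-4}{r^{2}}
-\int_{r}^{\infty}a_{z}|z|^{2}\frac{ds}s-|z|^{2}.
\]
Let $N$ be the integer with $N-1<\sigma\leq N$.

\subsection{The inner and outer approximations}

Set $\alpha=1-\frac\nu2$. Kummer's function $M(y)=M(\alpha,3,y)$ is the entire
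solution of $y\rd_{y}^{2}M+(3-y)\rd_{y}M=\alpha M$ with $M(0)=1$. By
\cite[Ch.~7, \S\S9--10]{Olver}, for $\Im y>0$ we have
\begin{equation}
\begin{gathered}
M(y)=\frac{2}{\Gamma(3-\alpha)}(-y)^{-\alpha}M_{1}(y)
+e^{y}y^{\alpha-3}M_{2}(y),\\
M_{1}(y)=\sum_{n=0}^{N}\frac{(\alpha)_{n}(\alpha-2)_{n}}{n!\,(-y)^{n}}
+O(|y|^{-N-1}),\qquad M_{2}(y)=O(1).
\end{gathered}\label{eq:Kummer}
\end{equation}
Here $(\alpha)_{n}$ is the rising factorial, $M_{1}$ and $M_{2}$ are
holomorphic, and the bounds hold as $y\to\infty$ in
$|\arg y-\frac\pi2|\leq\frac\pi4$. By Cauchy's estimates, on the imaginary
axis these bounds persist under powers of $y\rd_{y}$.

The inner approximation is the self-similar function
\[
Z(t,r)\coloneqq c(t)\,r^{2}M\Big(\frac{ir^{2}}{4t}\Big).
\]
Kummer's equation says that $\calS Z=0$, and analyticity gives
\begin{equation}
|Z-cr^{2}|_{2}\lesssim\kappa r^{4}/t^{2}\qquad\text{for }r\leq t^{1/2}.
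\label{eq:Z-in}
\end{equation}
The first term of \eqref{eq:Kummer} contributes exactly $qr^{\nu}M_{1}$ to
$Z$, and
$\Delta_{2}^{n}r^{\nu}=4^{n}(\alpha)_{n}(\alpha-2)_{n}r^{\nu-2n}$. Since
$N\geq\sigma$, we obtain for $r\geq t^{1/2}$ and $k=0,1,2$ that
\begin{equation}
\Big|Z-\sum_{n=0}^{N}\frac{(it\Delta_{2})^{n}}{n!}qr^{\nu}\Big|_{k}
\lesssim t^{\sigma}r^{-\sigma}\Big(\frac{r^{2}}{t}\Big)^{k-1}.
\label{eq:Z-out}
\end{equation}
In particular, $|Z|_{1}\lesssim r^{\sigma}$ in this region.

The outer approximation is the Taylor polynomial
$T\coloneqq\sum_{n=0}^{N}t^{n}T_{n}(r)$, where
\begin{equation}
T_{0}=z^{\ast},\qquad
i(n+1)T_{n+1}+\Delta_{2}T_{n}=\sum_{j+k=n}U_{j}T_{k}\quad(0\le n<N).
\label{eq:recursion}
\end{equation}
Here $U_{j}$ is the coefficient of $t^{j}$ in the formal expansion of $U[T]$,
which involves only $T_{0},\dots,T_{j}$. Say that a function has \emph{order}
$p$ if $|\cdot|_{k}\lesssim_{k}r^{p}$ on $(0,2]$ for all $k$. We claim that
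$T_{n}$ is well defined, vanishes for $r\geq2$, and that
\begin{equation}
T_{n}\text{ has order }\sigma-2n,\qquad
T_{n}-\frac{(i\Delta_{2})^{n}}{n!}z^{\ast}\text{ has order }\sigma-2n+2.
\label{eq:Tn}
\end{equation}
Suppose this is known up to some $n<N$. For $j\leq n$, the coefficient $p_{j}$
of $t^{j}$ in $|T|^{2}$ has order $2\sigma-2j>0$. Hence the integrals defining
$U_{j}$ converge, and $U_{j}$ has order $0$. The right side of
\eqref{eq:recursion} then has order $\sigma-2n$, and the claim follows for
$n+1$.

\subsection{Proof of Proposition~\ref{prop:rad}}

We glue $Z$ to $T$ at the radius $\rho\coloneqq t^{1/2}\ell^{2/\sigma}$. It is
chosen so that
\[
\rho^{\sigma}=\kappa\ell^{2},\qquad t^{\sigma}\rho^{-\sigma}=\kappa\ell^{-2}.
\]
Define
\[
z\coloneqq\eta\beta_{\rho}Z+(1-\beta_{\rho})T,\qquad
\eta\coloneqq\frac1L\int_{0}^{r}\psi\frac{ds}{s},\qquad
\psi\coloneqq\beta_{R_{1}}-\beta_{R_{0}}.
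\]
Since $\int_{0}^{\infty}\psi\frac{ds}s=L$, we have $\eta=0$ for $r\leq R_{0}$
and $\eta=1$ for $r\geq2R_{1}$. The bound \eqref{eq:z-bound} follows from
\eqref{eq:Z-in}, \eqref{eq:Z-out}, and \eqref{eq:Tn}. Dominated convergence
gives $z(t)\to z^{\ast}$.

It remains to prove \eqref{eq:Psi-bound}. The main part of $\Psi$ is
$\calS(\eta Z)$, which is supported in $[R_{0},2R_{1}]$. In the first two
steps we show that $F\coloneqq\Psi-\calS(\eta Z)$ satisfies
\begin{equation}
r^{2}|F|+t|F|_{1}\lesssim\kappa\ell^{-2}\chf_{[R_{0},2]}.\label{eq:F}
\end{equation}

\smallskip
\textbf{Step 1.} The region $r\leq2\rho$.

Here
\[
F=-U[z]z+(1-\beta_{\rho})\calS T+[\calS,\beta_{\rho}](Z-T).
\]
By \eqref{eq:z-bound}, we have $|U[z]|_{1}\lesssim1$. Thus
$|U[z]z|_{1}\lesssim\kappa\ell^{2}$, which is better than \eqref{eq:F} by
almost a full power of $t$. The other two terms live on $[\rho,2\rho]$. There,
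\eqref{eq:recursion} gives
\[
|\calS T|_{1}\lesssim t^{N}r^{\sigma-2N-2}+r^{\sigma}
\lesssim\kappa\ell^{-2}r^{-2}.
\]
By \eqref{eq:Tn}, $T$ differs from the sum in \eqref{eq:Z-out} by
$O(tr^{\sigma})$, also after applying powers of $r\rd_{r}$. Hence
$|Z-T|_{k}\lesssim\kappa\ell^{-2}(r^{2}/t)^{k-1}$ for $k=0,1,2$. Since
\[
\big|[\calS,\beta_{\rho}]v\big|_{k}\lesssim t^{-1}|v|_{k}+r^{-2}|v|_{k+1},
\]
the commutator also obeys \eqref{eq:F}.

\smallskip
\textbf{Step 2.} The region $2\rho\leq r\leq2$.

Here $z=T$, and \eqref{eq:recursion} gives
\[
F=t^{N}\Delta_{2}T_{N}
-\sum_{\substack{j<N,\ k\leq N\\ j+k\geq N}}t^{j+k}U_{j}T_{k}
-\Big(U[z]-\sum_{j<N}t^{j}U_{j}\Big)T.
\]
We use repeatedly that $(t/r^{2})^{n}\leq(t/r^{2})^{\sigma}$ for $n\geq N$. It
shows that the first two terms are
$O(t^{\sigma}r^{-\sigma-2})=O(\kappa\ell^{-2}r^{-2})$ in $|\cdot|_{1}$.

For the last term, consider $|z|^{2}-\sum_{j<N}t^{j}p_{j}$. This function is
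$O(t^{\sigma})$ in $|\cdot|_{1}$ on $[2\rho,2]$. On $(0,2\rho]$, each of its
terms is $O(\rho^{2\sigma})$, because $j<\sigma$. So it is
$O(\kappa^{2}\ell^{4})$ everywhere, and $a_{z}$ differs from its formal
expansion to degree $N-1$ by $O(\kappa^{2}\ell^{4}r^{2})$. Insert these two
expansions into $U[z]$. The products of total degree at least $N$ are
$O(t^{\sigma})$, and the integral over $[r,2]$ costs a factor $\ell$.
Therefore
\[
\Big|U[z]-\sum_{j<N}t^{j}U_{j}\Big|_{1}\lesssim\kappa^{2}\ell^{5}
\lesssim\kappa\ell^{-2},
\]
and \eqref{eq:F} is proved.

\smallskip
\textbf{Step 3.} The cutoff error.

We have $r\rd_{r}\eta=\psi/L$ and $|\rd_{t}\eta|_{1}\lesssim(t\ell)^{-1}$. By
\eqref{eq:Z-in},
\[
\calS(\eta Z)=i(\rd_{t}\eta)Z+\frac{2\psi\rd_{r}Z+(\rd_{r}\psi)Z}{Lr}
=\frac cL(4\psi+r\rd_{r}\psi)
+O\Big(\frac{\kappa r^{2}}{t^{2}\ell}\chf_{r\leq2R_{1}}\Big),
\]
with the remainder measured in $|\cdot|_{1}$. Note that $r\rd_{r}\psi$ is
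supported on two dyadic intervals, and that
$\|r^{-1}\chf_{[R_{0},2]}\|\lesssim\ell^{1/2}$. Together with \eqref{eq:F},
this yields
\[
\|r\Psi\|\lesssim\frac\kappa\ell,\qquad
\Big\|\frac1r\Big|\Psi-\frac{4c}{L}\psi\Big|_{1}\Big\|
\lesssim\frac{\kappa}{t\ell}.
\]
The first two bounds in \eqref{eq:Psi-bound} follow. For the third,
$|a_{z}+2|\lesssim r^{2}$ gives $\D_{z}\psi=2\varphi+O_{L^{2}}(1)$. The
integral term in \eqref{eq:def-Psi1} has norm at most
$\|z/r\|^{2}\|r\Psi\|\lesssim\kappa/\ell$. Hence
$2\Psi_{1}=\frac{16c}{L}\varphi+O_{L^{2}}(\frac{\kappa}{t\ell})$, and
$16c=X_{\ast}''$. \qed

\section{Fixed-time preliminaries for the blow-up construction}
\label{sec:static}

\subsection{Locating the soliton}

The scale of $Q_{\zeta}$ is the radius at which $A_{\theta}=-1$. We use the
same rule for a general function.

\begin{lem}[Soliton from a Riccati equation]\label{lem:profile}
Let $u\in H^{\infty}$ be radial, with $\|u\|+\|u_{1}\|\leq C_{0}$ for some
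$C_{0}\geq1$. Suppose that $a_{u}(\lmb)=-1$ for some
$\lmb\leq\frac12C_{0}^{-2}$. Then $u(\lmb)\neq0$. Set
\begin{equation}
\zeta\coloneqq\lmb\frac{u(\lmb)}{|u(\lmb)|},\qquad
\omega(r)\coloneqq1+\max\{0,\log(\lmb/r)\}.\label{eq:def-zeta}
\end{equation}
For $0<r\leq2$, with constants depending only on $C_{0}$, we have
\begin{equation}
\Big|a_{u}+\frac{2r^{2}}{\lmb^{2}+r^{2}}\Big|\lesssim r\omega,\qquad
|u|^{2}\lesssim|Q_{\zeta}|^{2}+\frac\omega r.\label{eq:a-bound}
\end{equation}
Moreover, every $\xi\in C^{1}(0,\infty)$ with $\xi(\lmb)=u(\lmb)$ satisfies,
for $0<r\le2$,
\begin{equation}
|\xi-Q_{\zeta}|\lesssim(r+\lmb)|Q_{\zeta}|
+\omega\,\|\chf_{(0,\max\{r,\lmb\}]}\D_{u}\xi\|.\label{eq:xi-general}
\end{equation}
Finally, $\|u\|_{H^{1}}\lesssim1/\lmb$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, $|I_{u}|\leq C_{0}^{2}r$. Thus \eqref{eq:first-integral}
gives $\frac12\lmb^{2}|u(\lmb)|^{2}=1+I_{u}(\lmb)\geq\frac12$, so
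$u(\lmb)\ne0$.

Let $x=\log(r/\lmb)$ and $n=1+a_{u}$. Since
$\rd_{x}n=-\frac12r^{2}|u|^{2}$, the identity \eqref{eq:first-integral}
becomes
\[
\rd_{x}n=n^{2}-1-I_{u},\qquad n|_{x=0}=0.
\]
The function to be estimated is
$d\coloneqq n+\tanh x=a_{u}+2r^{2}/(\lmb^{2}+r^{2})$. It vanishes at $x=0$ and
solves
\[
\rd_{x}(d\cosh x)=n\cdot d\cosh x-I_{u}\cosh x.
\]
As $n$ is nonincreasing, $xn\leq0$. The first term on the right is therefore
damping in both directions away from $x=0$, and
\[
|d|\leq\frac{C_{0}^{2}\lmb}{\cosh x}\Big|\int_{0}^{x}e^{y}\cosh y\,dy\Big|
\lesssim r\omega.
\]
Then $\frac12r^{2}|u|^{2}=1-n^{2}+I_{u}=\cosh^{-2}x+O(r\omega)$. Since
$\cosh^{-2}x=\frac12r^{2}|Q_{\zeta}|^{2}$, this proves \eqref{eq:a-bound}.

Next, let $P$ solve $\D_{u}P=0$ with $P(\lmb)=u(\lmb)$. Then
\[
\frac{P}{Q_{\zeta}}
=\sqrt{1+I_{u}(\lmb)}\,\exp\Big(\int_{0}^{x}d(y)\,dy\Big)=e^{O(r+\lmb)},
\qquad
\xi=P+P\int_{\lmb}^{r}\frac{\D_{u}\xi}{P}\,ds.
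\]
Now \eqref{eq:xi-general} follows from Cauchy--Schwarz, because
\[
|Q_{\zeta}(r)|^{2}\Big|\int_{\lmb}^{r}|Q_{\zeta}(s)|^{-2}\frac{ds}{s}\Big|
\lesssim\omega(r).
\]
Lastly, \eqref{eq:a-bound} and $|a_{u}|\leq C_{0}^{2}$ give
$|a_{u}|/r\lesssim\lmb^{-1}+\omega$ and $\|\omega u\|\lesssim1$. Hence
$\|\rd_{r}u\|\leq\|u_{1}\|+\|a_{u}u/r\|\lesssim\lmb^{-1}$.
\end{proof}

\subsection{A slowly varying cutoff and a projection}

Define
\[
\Theta(t,r)\coloneqq\beta\Big(1+\frac{\log(r/R_{1})}{\log(R_{2}/R_{1})}\Big),
\qquad\Pi f\coloneqq\frac{\langle f,\varphi\rangle}{L}\varphi.
\]
Thus $\Theta=1$ for $r\leq R_{1}$ and $\Theta=0$ for $r\geq R_{2}$, while
$\Pi$ is the orthogonal projection onto $\bbC\varphi$.

\begin{lem}[Properties of $\Theta$ and $\Pi$]\label{lem:cutoff}
As operators on $L^{2}$, we have
\begin{equation}
0\leq\Theta-\Pi\leq1,\qquad(\Theta-\Pi)\varphi=0.\label{eq:positivity}
\end{equation}
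Moreover,
\begin{equation}
|r\rd_{r}\Theta|_{1}+|t\rd_{t}\Theta|
\lesssim\frac{\chf_{[R_{1},R_{2}]}}{\log\ell},\qquad
\Big\|\frac{\chf_{[R_{1},R_{2}]}}{r\log\ell}\Big\|=o(1).\label{eq:Theta}
\end{equation}
If $\lmb\sim R_{0}/\ell$, then $\lmb/R_{1}^{2}\sim\eps$ and
\begin{equation}
\int\frac{\Theta}{\lmb^{2}+r^{2}}=L+O(\log\ell),\qquad
\Big\|\frac{r\Theta}{\lmb^{2}+r^{2}}-\varphi\Big\|^{2}\lesssim\log\ell.
\label{eq:neck}
\end{equation}
\end{lem}

\begin{proof}
On the support of $\varphi$ we have $\Theta=1$. So $\Theta\varphi=\varphi$,
and Cauchy--Schwarz gives
$\langle\Pi f,f\rangle\leq\|\chf_{[R_{0},R_{1}]}f\|^{2}
\leq\langle\Theta f,f\rangle$. The bounds \eqref{eq:Theta} follow from
$\log(R_{2}/R_{1})=\frac18\log\ell$. In \eqref{eq:neck}, the regions
$r\leq R_{0}$ and $R_{1}\leq r\leq R_{2}$ contribute $O(\log\ell)$, and on the
neck $(\lmb^{2}+r^{2})^{-1}=r^{-2}+O(\lmb^{2}r^{-4})$.
\end{proof}

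\section{Blow-up construction}\label{sec:blowup}

Let $z$ be given by Proposition~\ref{prop:rad}, with errors $\Psi$ and
$\Psi_{1}$. For an $H^{\infty}$-solution $u$ of \eqref{eq:CSS}, our unknowns
are
\[
\xi\coloneqq u-z,\qquad h\coloneqq r\xi,\qquad
g\coloneqq-2i(u_{1}-z_{1}),\qquad X\coloneqq\int\Theta\xi.
\]
The difference $V\coloneqq H_{u}-H_{z}$ is a real potential, and
\eqref{eq:rf-eq}--\eqref{eq:f1-eq} give the exact system
\begin{equation}
\nabla_{t}h=g-irVz+ir\Psi,\qquad\nabla_{t}g=2\Psi_{1}-2Vz_{1}.
\label{eq:system}
\end{equation}

\subsection{Formal derivation of the blow-up rate}

This subsection is only motivation. If $\xi\approx Q_{\zeta}$, then
$X\approx\sqrt8L\zeta$ and $h\approx\sqrt8\zeta\varphi\approx X\varphi/L$.
Dropping $V$ and $r\Psi$ from \eqref{eq:system} leaves
$\nabla_{t}^{2}h\approx X_{\ast}''\varphi/L$. On the neck,
$H_{u}\approx-\Delta+r^{-2}$ annihilates $1/r$. We therefore expect
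$X''\approx X_{\ast}''$, that is,
\[
\zeta\approx\zeta_{\ast},\qquad g\approx\frac{X_{\ast}'}{L}\varphi,\qquad
\|g\|\sim\eps,\qquad\|h\|\sim t\eps.
\]

\subsection{Reduction of Theorem~\ref{thm:main} to the bootstrap}

For small $\tau>0$, let $u=u^{(\tau)}$ be the solution with the smooth,
compactly supported data
\begin{equation}
u(\tau)=\big[z+\Theta\cdot(Q_{\zeta_{\ast}}+b)\big]_{t=\tau},\qquad
b\coloneqq\frac{iX_{\ast}'}{4L}.\label{eq:data}
\end{equation}
By charge conservation, $\|u(t)\|\lesssim1$. Fix $\delta\in(0,\frac14)$ so
small that
\begin{equation}
\Re\big((\tfrac\nu2+1)/y\big)\geq0\qquad\text{for all }y\in\bbC
\text{ with }|y-1|\leq2\delta.\label{eq:delta}
\end{equation}
The \emph{bootstrap hypothesis} at time $t$ is that $a_{u}(t,\lmb)=-1$ for
some $\lmb$ and that, with $\zeta$ as in \eqref{eq:def-zeta},
\begin{equation}
\Big|\frac{\zeta}{\zeta_{\ast}}-1\Big|\leq\delta,\qquad
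\|g\|\leq\frac{2|X_{\ast}'|}{\sqrt L},\qquad\|h\|\leq t\kappa.
\label{eq:hyp}
\end{equation}
It implies $\lmb\sim R_{0}/\ell$, $\|g\|\lesssim\eps$, and
$\|u_{1}\|\lesssim1$, so that Lemma~\ref{lem:profile} applies.

\begin{prop}[Main bootstrap]\label{prop:boot}
There exists $t_{0}>0$ such that the following holds for
$0<\tau\leq t_{1}\leq t_{0}$. At $t=\tau$, the solution $u^{(\tau)}$ satisfies
\begin{equation}
\frac{\zeta}{\zeta_{\ast}}=1+o(1),\qquad
g=\frac{X_{\ast}'}{L}\varphi+o_{L^{2}}(\eps),\qquad\|h\|\lesssim t\eps.
\label{eq:concl}
\end{equation}
If $u^{(\tau)}$ exists and satisfies \eqref{eq:hyp} on $[\tau,t_{1}]$, then
\eqref{eq:concl} and $\|\xi-Q_{\zeta}\|\lesssim t^{1/2}$ hold on
$[\tau,t_{1}]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Proposition~\ref{prop:boot}]
\

\textbf{Step 1.} Uniform bounds.

After shrinking $t_{0}$, \eqref{eq:concl} implies \eqref{eq:hyp} with strict
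inequalities. The function $a_{u}$ is monotone in $r$, and under
\eqref{eq:hyp} we have $\rd_{r}a_{u}(\lmb)=-\frac12\lmb|u(\lmb)|^{2}\neq0$.
Hence $\lmb$ is unique, and $\lmb,\zeta$ extend continuously to nearby times.
The norm $\|g\|$ is continuous, and so is $\|h\|$ by \eqref{eq:L2-weighted}
and \eqref{eq:system}. Lemma~\ref{lem:profile} gives
$\|u\|_{H^{1}}\lesssim|\zeta_{\ast}|^{-1}$, so the solution continues as long
as \eqref{eq:hyp} holds. By continuity, $u^{(\tau)}$ exists and satisfies
\eqref{eq:concl} on all of $[\tau,t_{0}]$.

By scaling and phase invariance,
$\|Q_{\zeta}-Q_{\zeta_{q,\nu}}\|=\|Q_{\zeta/\zeta_{q,\nu}}-Q\|=o(1)$. Thus, on
$[\tau,t_{0}]$ and uniformly in $\tau$,
\begin{equation}
\|u^{(\tau)}(t)-Q_{\zeta_{q,\nu}(t)}-z^{\ast}\|=o(1),\qquad
\|u^{(\tau)}(t)\|_{H_{0}^{1,1}}\lesssim|\zeta_{\ast}(t)|^{-1}.
\label{eq:uniform}
\end{equation}

\smallskip
\textbf{Step 2.} Passage to the limit.

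The embedding $H_{0}^{1,1}\subset L^{2}$ is compact. So for some
$\tau_{n}\to0$, the functions $u^{(\tau_{n})}(t_{0})$ converge in $L^{2}$ to
an element of $H_{0}^{1,1}$. Let $u$ be the maximal solution with this value
at $t_{0}$. By Proposition~\ref{prop:local}, $u^{(\tau_{n})}(t)\to u(t)$ in
$L^{2}$ for every $t\in(0,t_{0}]$ in the lifespan of $u$. Hence $u$ inherits
\eqref{eq:uniform}. The second bound shows that $u$ exists on $(0,t_{0}]$ with
values in $H_{0}^{1,1}$. It is continuous in that space, because the usual
virial estimate $|\frac{d}{dt}\|ru\|^{2}|\leq4\|ru\|\|\rd_{r}u\|$ makes
$\|ru\|$ continuous. The first bound is the required convergence.
\end{proof}

The remaining subsections prove Proposition~\ref{prop:boot}.

\subsection{Estimates at the initial time}

\begin{lem}[Initial data]\label{lem:data}
The data \eqref{eq:data} satisfy \eqref{eq:concl}.
\end{lem}

\begin{proof}
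In this proof $t=\tau$, $Q_{\ast}=Q_{\zeta_{\ast}}$, and
$\lmb_{\ast}=|\zeta_{\ast}|$. Since $|b|\sim\kappa/\ell\sim\lmb_{\ast}/t$, we
have $|\xi|\lesssim\Theta|Q_{\ast}|$. Hence
$\|h\|\lesssim\lmb_{\ast}\ell^{1/2}\sim t\eps$.

Write $a_{u}=a_{Q_{\ast}}+(a_{z}+2)+\tilde a$. By Cauchy--Schwarz and
\eqref{eq:z-bound},
\[
\frac{|\tilde a|}{r}\leq\big\||u|^{2}-|Q_{\ast}|^{2}-|z|^{2}\big\|
\lesssim\|bQ_{\ast}\|+\|\chf_{r\geq R_{1}}Q_{\ast}^{2}\|+\|z\Theta Q_{\ast}\|
\lesssim\frac\kappa\ell.
\]
For $r\leq R_{0}$ we have $u=Q_{\ast}+b$ and $a_{u}=a_{Q_{\ast}}+o(1)$. Thus
$a_{u}=-1$ at some $\lmb=(1+o(1))\lmb_{\ast}$. Since $|b|\lmb_{\ast}=o(1)$, we
get $\zeta=(1+o(1))\zeta_{\ast}$.

Finally,
\[
u_{1}-z_{1}=\D_{Q_{\ast}}\xi-\frac{a_{z}+2}{r}\xi
-\frac{a_{Q_{\ast}}+2}{r}z-\frac{\tilde a}{r}u.
\]
The last three terms are $O_{L^{2}}(\kappa/\ell)$. Indeed,
$|a_{z}+2|\lesssim\kappa^{2}r^{2}$ on the support of $\xi$, and
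$|(a_{Q_{\ast}}+2)z|\lesssim\lmb_{\ast}^{2}t^{-1}\chf_{[R_{0},2]}$ by
\eqref{eq:z-norms}. On $[R_{1},R_{2}]$ we have $|Q_{\ast}+b|\lesssim\eps$, so
Lemma~\ref{lem:cutoff} gives
\[
\D_{Q_{\ast}}\xi=(\rd_{r}\Theta)(Q_{\ast}+b)
+2b\frac{r\Theta}{\lmb_{\ast}^{2}+r^{2}}=2b\varphi+o_{L^{2}}(\eps).
\]
As $-4ib=X_{\ast}'/L$, this is the claim for $g$.
\end{proof}

\subsection{Bounds under the bootstrap hypothesis}

\textbf{From here on we assume \eqref{eq:hyp}.} We first describe $\xi$ for
$r\leq t^{1/2}$.

\begin{lem}[Shape of $\xi$]\label{lem:shape}
On $r\leq t^{1/2}$, we have
\begin{equation}
\chf_{r\geq R_{0}}|a_{u}-a_{z}|\lesssim\ell^{-2},\qquad
|\xi-Q_{\zeta}|\lesssim t^{1/2}|Q_{\zeta}|+\eps\omega,\qquad
\chf_{r\geq R_{1}}|\xi|\lesssim\eps.\label{eq:xi}
\end{equation}
Moreover, $\|\chf_{r\leq t^{1/2}}\D_{u}\xi\|\lesssim\eps$,
$\|\xi-Q_{\zeta}\|\lesssim t^{1/2}$, and
\begin{equation}
X=(1+o(1))\sqrt8L\zeta,\qquad\Theta h=\frac XL\varphi+o_{L^{2}}(t\eps).
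\label{eq:X-shape}
\end{equation}
\end{lem}

\begin{proof}
On $[R_{0},t^{1/2}]$, \eqref{eq:a-bound} and \eqref{eq:z-norms} give
$|a_{u}-a_{z}|\lesssim\lmb^{2}/r^{2}+r\lesssim\ell^{-2}$. From
\[
\D_{u}\xi=\frac i2g+\frac{a_{u}-a_{z}}{r}z
\]
and \eqref{eq:z-bound}, we get
$\|\chf_{r\leq t^{1/2}}\D_{u}\xi\|\lesssim\eps+\kappa\ell^{-2}\lesssim\eps$.
Since $\lmb<R_{0}$, we have $\xi(\lmb)=u(\lmb)$. So \eqref{eq:xi-general}
gives the second bound in \eqref{eq:xi}. The third follows from
$\lmb/R_{1}^{2}\sim\eps$.

For $\|\xi-Q_{\zeta}\|$, we use \eqref{eq:xi} on $r\leq t^{1/2}$. The region
$r\geq t^{1/2}$ contributes at most $Ct^{-1/2}(\|h\|+\lmb)\lesssim t^{1/2}$.

Finally, \eqref{eq:xi} and \eqref{eq:neck} give
\begin{align*}
|X-\sqrt8L\zeta|&\lesssim\lmb\log\ell+\eps R_{2}^{2}=o(\lmb L),\\
\|\Theta h-\sqrt8\zeta\varphi\|&\lesssim\lmb\sqrt{\log\ell}+\eps R_{2}^{2}
=o(t\eps).
\end{align*}
Since $\|\zeta\varphi\|\sim t\eps$, these imply \eqref{eq:X-shape}.
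\end{proof}

\begin{lem}[Interaction with the radiation]\label{lem:V}
We have $|K_{u}-K_{z}|\lesssim\eps/r$ and
\[
\|Vz_{1}\|=o(\eps/t),\qquad\|\Theta rVz\|=o(\eps),\qquad\|rVz\|\lesssim\eps.
\]
\end{lem}

\begin{proof}
Note that $\bar uu_{1}-\bar zz_{1}=\frac i2\bar ug+\bar hz_{1}/r$. Hence, by
\eqref{eq:z-norms},
\begin{equation}
\frac{|I_{u}-I_{z}|}{r^{2}}+|K_{u}-K_{z}|
\leq\frac1r\Big(\|u\|\|g\|+\|h\|\Big\|\frac{z_{1}}r\Big\|\Big)
\lesssim\frac\eps r.\label{eq:nonlocal}
\end{equation}
By \eqref{eq:def-H}, it follows that
$|V|\lesssim\big||u|^{2}-|z|^{2}\big|+\eps/r$.

On $[R_{0},t^{1/2}]$, \eqref{eq:a-bound} gives
$|V|\lesssim\lmb^{2}r^{-4}+r^{-1}$. Taking norms over this interval, we get
\[
t\|Vz_{1}\|+\|rVz\|\lesssim\kappa\|\lmb^{2}r^{-3}+1\|
\lesssim\kappa(\ell^{-2}+t^{1/2})=o(\eps).
\]
On $[t^{1/2},2]$, we have $\Theta=0$, and $|u|+|z|\lesssim t^{-1/4}$ by
\eqref{eq:a-bound}. Thus $r|V|\lesssim t^{-1/4}|h|+\eps$. Taking norms over
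this interval and using \eqref{eq:z-norms}, we get
\[
\|rVz\|\lesssim t^{3/4}\kappa+\eps\lesssim\eps,\qquad
\|Vz_{1}\|\lesssim t^{-1/4}\kappa+t^{-1/2}\eps=o(\eps/t).\qedhere
\]
\end{proof}

\subsection{Evolution equations}

\begin{lem}[Equations for $g$, $h$, and $X$]\label{lem:evol}
We have $\|\nabla_{t}h\|\lesssim\eps$ and
\begin{align}
\nabla_{t}g&=\frac{X_{\ast}''}{L}\varphi+o_{L^{2}}(\eps/t),\label{eq:g-eq}\\
\nabla_{t}(\Theta h)&=\Theta g+o_{L^{2}}(\eps),\label{eq:h-eq}\\
X'&=\langle g,\varphi\rangle+o(\kappa).\label{eq:X-eq}
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1.} The equations for $g$ and $h$.

Insert \eqref{eq:Psi-bound} and Lemma~\ref{lem:V} into \eqref{eq:system}. This
gives \eqref{eq:g-eq}, the bound on $\nabla_{t}h$, and
$\Theta\nabla_{t}h=\Theta g+o_{L^{2}}(\eps)$. It remains to commute
$\nabla_{t}$ with $\Theta$. Since $\rd_{r}h=r\D_{u}\xi+(1+a_{u})\xi$,
\eqref{eq:Theta} and \eqref{eq:xi} give
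\[
\big|[\nabla_{t},\Theta]h\big|
=\big|(\rd_{t}\Theta-i\Delta\Theta)h-2i\rd_{r}\Theta\,\rd_{r}h\big|
\lesssim\frac{\chf_{[R_{1},R_{2}]}}{\log\ell}
\Big(|\D_{u}\xi|+\frac\eps r\Big).
\]
This is $o_{L^{2}}(\eps)$ by Lemma~\ref{lem:shape} and \eqref{eq:Theta}.

\smallskip
\textbf{Step 2.} The equation for $X$.

Subtracting \eqref{eq:f-eq} for $z$ from \eqref{eq:f-eq} for $u$, we obtain
\[
\rd_{t}\xi=\frac12\D_{u}^{\ast}g
+i\Big(\frac{a_{u}-a_{z}}{r}z_{1}-(K_{u}-K_{z})u-K_{z}\xi+\Psi\Big).
\]
We integrate this against $\Theta$. By \eqref{eq:a-bound} and
Lemma~\ref{lem:cutoff},
\[
\frac12\D_{u}\Theta=\frac{r\Theta}{\lmb^{2}+r^{2}}
+O(|\rd_{r}\Theta|+\omega\Theta)=\varphi+O_{L^{2}}(\sqrt{\log\ell}).
\]
So the first term contributes
$\langle g,\varphi\rangle+O(\eps\sqrt{\log\ell})$. For the others, note that
$|K_{z}|\leq\|z/r\|\|z_{1}\|\lesssim1$. Using \eqref{eq:xi},
\eqref{eq:a-bound}, \eqref{eq:nonlocal}, and Proposition~\ref{prop:rad}, we
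find
\begin{align*}
\int\Theta\frac{|a_{u}-a_{z}|}{r}|z_{1}|&\lesssim\kappa\ell^{-2},&
\int\Theta|K_{u}-K_{z}||u|&\lesssim\eps\int_{0}^{1}|u|\,dr\lesssim\eps,\\
\int\Theta|K_{z}\xi|&\lesssim t\kappa,&
\int\Theta|\Psi|&\leq\|r\Theta\|\Big\|\frac\Psi r\Big\|\lesssim\eps.
\end{align*}
Lastly, $\int|\rd_{t}\Theta||\xi|\lesssim\eps$. All of these errors are
$o(\kappa)$.
\end{proof}

\subsection{The damped estimate and closing the bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
By Lemmas~\ref{lem:data} and~\ref{lem:shape}, it only remains to propagate
\eqref{eq:concl} from $\tau$ to $[\tau,t_{1}]$.

\smallskip
\textbf{Step 1.} The damped equation.

Define
\[
\mu\coloneqq\frac{X_{\ast}'}{X}=\frac{\frac\nu2+1}{t}\cdot\frac{X_{\ast}}{X},
\qquad w\coloneqq g-\mu\Theta h.
\]
By \eqref{eq:X-shape} and \eqref{eq:hyp}, we have $|X/X_{\ast}-1|\leq2\delta$.
Hence $|\mu|\lesssim t^{-1}$, and $\Re\mu\geq0$ by \eqref{eq:delta}. By
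\eqref{eq:X-shape} again,
\begin{equation}
g=\frac{X_{\ast}'}{L}\varphi+w+o_{L^{2}}(\eps).\label{eq:g-w}
\end{equation}
Differentiating $\mu X=X_{\ast}'$ gives $X_{\ast}''-\mu'X=\mu X'$. Since
$|X'|\lesssim\kappa$ by \eqref{eq:X-eq}, this also shows that
$|\mu'|\lesssim t^{-2}$. Now Lemma~\ref{lem:evol} and \eqref{eq:X-shape}
yield, modulo $o_{L^{2}}(\eps/t)$,
\[
\nabla_{t}w\equiv\frac{X_{\ast}''-\mu'X}{L}\varphi-\mu\Theta g
=\mu\Big(\frac{X'}{L}\varphi-\Theta g\Big)\equiv-\mu(\Theta-\Pi)g.
\]
The operator $\Theta-\Pi$ is bounded and annihilates $\varphi$. So
\eqref{eq:g-w} lets us replace $g$ by $w$:
\begin{equation}
\nabla_{t}w=-\mu(\Theta-\Pi)w+o_{L^{2}}(\eps/t).\label{eq:w-eq}
\end{equation}

\smallskip
\textbf{Step 2.} Integration.

Since $\Re\mu\geq0$ and $\Theta-\Pi\geq0$, \eqref{eq:L2} and \eqref{eq:w-eq}
give
\[
\tfrac12\tfrac{d}{dt}\|w\|^{2}\leq o(\eps/t)\,\|w\|.
\]
At $t=\tau$ we have $\|w\|=o(\eps)$, by Lemma~\ref{lem:data} and
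\eqref{eq:g-w}. The function $\eps$ is increasing, and
$\int_{0}^{t}\eps(s)\frac{ds}{s}\lesssim\eps(t)$ because $\sigma>0$. Therefore
$\|w\|=o(\eps)$ on $[\tau,t_{1}]$, uniformly in $\tau$. By \eqref{eq:g-w},
this is the second claim in \eqref{eq:concl}.

Substituting that claim into \eqref{eq:X-eq} gives $X'=X_{\ast}'+o(\kappa)$.
At $t=\tau$ we have $X=X_{\ast}+o(t\kappa)$, by Lemma~\ref{lem:data} and
\eqref{eq:X-shape}. After integration, the same holds on $[\tau,t_{1}]$. Then
\eqref{eq:X-shape} gives $\zeta/\zeta_{\ast}=1+o(1)$, which is the first
claim.

Finally, \eqref{eq:L2-weighted} and $\|\nabla_{t}h\|\lesssim\eps$ give
$\|h(t)\|\lesssim\|h(\tau)\|+t\eps\lesssim t\eps$. This is the third claim.
Proposition~\ref{prop:boot}, and with it Theorem~\ref{thm:main}, is proved.
\end{proof}

\end{document}
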